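\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem*{definition}{Definition}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\p{\partial}

\begin{document}
\title{Davis's theorem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of P.~J.~Davis, lines and circles are the only plane curves with a
rational Schwarz function. We prove a counterpart in every dimension. If the
Schwarz potential of a hypersurface has no singularities other than finitely
many poles, or if it is rational with a bounded set of real singularities, then
the hypersurface lies in a sphere or a hyperplane. In particular, the ball is
the only quadrature domain whose interior Newtonian potential is a polynomial.
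The proof follows the complexified hypersurface to infinity in null directions.
\end{abstract}

\section{Introduction}

The \emph{Schwarz function} of an analytic arc $\Gamma\subset\CC$ is the
holomorphic function $S$ determined by $S(z)=\bar z$ on $\Gamma$. It is
algebraic whenever $\Gamma$ is, but it is hardly ever rational.

\begin{thm}[P.~J.~Davis \cite{Davis}]\label{thm:Davis}
If $S$ is rational, then $\Gamma$ lies on a circle or a line.
\end{thm}

The reason is that the reflection $z\mapsto\overline{S(z)}$ is an involution,
so a rational $S$ has degree one.

In $\RR^n$, $n\ge3$, the role of $S$ is taken by the gradient of the
\emph{Schwarz potential} of D.~Khavinson and H.~S.~Shapiro
\cite{KS,Shapiro,KL}. This is the harmonic function $w$ with
\begin{equation}\label{eq:SP}
 w=\tfrac12|x|^2,\qquad \nabla w=x \qquad\text{on }\Gamma .
\end{equation}
A harmonic function whose only singularities are finitely many poles, one of
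them possibly at infinity, has the form
\begin{equation}\label{eq:poles}
 h(x)+\sum_{j=1}^{J}\sum_{|\alpha|\le L}c_{j,\alpha}\,
 \p^\alpha|x-a_j|^{2-n},
\end{equation}
where $h$ is a harmonic polynomial. Thus Theorem~\ref{thm:Davis} leads to the
following problem.

\begin{question}\label{q:Davis}
Are spheres and hyperplanes the only hypersurfaces in $\RR^n$ whose Schwarz
potential has the form \eqref{eq:poles}?
\end{question}

No involution is attached to $w$ when $n\ge3$, so the planar argument does not
apply.

For a closed hypersurface this is a question about gravitation. Can a
homogeneous body other than a ball attract exterior points like finitely many
multipoles, while its interior potential also continues to all of space with
nothing worse than poles? Neither condition is rigid by itself. The first one
describes the \emph{quadrature domains}, which exist in abundance near the ball
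\cite{Sretenskii}. The second one holds for the many bodies whose interior
potential is a polynomial; see \cite[Section~3]{KM}.

The earlier results that we know restrict the singularities further. If there
are no finite poles, the answer follows from the theorem of M.~Brelot and
G.~Choquet \cite{BC} that a nonzero harmonic polynomial has no nonconstant
nonnegative factor. A solid that attracts like a single point mass is a ball,
by D.~Aharonov, M.~M.~Schiffer and L.~Zalcman \cite{ASZ}. A solid with a
quadratic interior potential is an ellipsoid, by P.~Dive \cite{Dive} and
W.~Nikliborc \cite{Nik}.

We answer Question~\ref{q:Davis} affirmatively for all $n\ge3$. The number,
orders and signs of the poles are arbitrary, and $\Gamma$ may be an arbitrarily
small piece of a hypersurface. The proof covers a larger class of algebraic
functions, which includes every rational harmonic function with a bounded set
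of real singularities. We describe this class in Section~\ref{sec:SP}, prove
the theorem in Section~\ref{sec:main}, and apply it to Newtonian potentials in
Section~\ref{sec:QD}.

\section{Algebraic Schwarz potentials}\label{sec:SP}

Throughout, $n\ge3$, $\kappa=(n-2)/2$, and $\Gamma$ is a connected nonsingular
real-analytic hypersurface in an open subset of $\RR^n$. The function $w$ in
\eqref{eq:SP} exists near $\Gamma$, and is unique, by the Cauchy--Kovalevskaya
theorem. We shall mostly work with $u=\frac12|x|^2-w$, which satisfies
\begin{equation}\label{eq:u}
 \Delta u=n \ \text{ near }\Gamma,\qquad u=0,\quad\nabla u=0\ \text{ on }\Gamma.
\end{equation}

{\bf Example 1:} For the hyperplane $x_1=0$ and the sphere $|x|=R$ we have,
respectively,
\begin{equation}\label{eq:models}
 u=\frac n2\,x_1^2,\qquad
 u=\frac{|x|^2}{2}+\frac{R^n}{(n-2)|x|^{n-2}}-\frac{nR^2}{2(n-2)} .
\end{equation}
In both cases the real zeros of $\nabla u$ are exactly the points of the
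hypersurface.

\medskip
For complex vectors, $x\cdot y=\sum x_jy_j$ is the bilinear product, and $x$ is
\emph{null} if $x\cdot x=0$. The null cone is irreducible because $n\ge3$.
No nonzero homogeneous harmonic polynomial vanishes on it, since such a
polynomial is not divisible by $x\cdot x$.

For an algebraic function $f$ on $\CC^n$, let $\Sigma(f)$ be the set of points
at which some branch of $f$ fails to be holomorphic. We use the following
standard facts (see \cite{Chirka} for background).
The set $\Sigma(f)$ is empty or an algebraic hypersurface, and $f$ continues
along every path in its complement. Near a smooth point of $\Sigma(f)$, in
coordinates $(k,t)$ with $\Sigma(f)=\{k=0\}$, each branch has a convergent
Puiseux expansion
\begin{equation}\label{eq:Puiseux}
 f=\sum_\gamma b_\gamma(t)\,k^\gamma .
\end{equation}
Here the $b_\gamma$ are holomorphic, and the exponents are bounded below and
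have a common denominator. The next lemma is classical; in a more general form
it goes back to Delassus and Le Roux (see \cite{KL}).

\begin{lemma}\label{lem:char}
Let $Q$ be a quadratic form and let $f$ be an algebraic solution of
$Q(\p)f=0$. Then $Q(\nabla k)=0$ on $\Sigma(f)=\{k=0\}$.
\end{lemma}

\begin{proof}
Take a singular branch, and let $\gamma$ be the least exponent occurring in
\eqref{eq:Puiseux} that is not a nonnegative integer. The coefficient of
$k^{\gamma-2}$ in $Q(\p)f$ is $\gamma(\gamma-1)b_\gamma\,Q(\nabla k)|_{k=0}$.
\end{proof}

Recall that the Kelvin transform $g^*(y)=|y|^{2-n}g(y/|y|^2)$ of a harmonic
function is harmonic. If $g$ is harmonic outside a ball, then $g^*$ is regular
at the origin exactly when $g$ tends to zero at infinity \cite[Ch.~4]{ABR}.

\begin{definition}
An algebraic harmonic function $g$ \emph{vanishes at infinity on every sheet}
if $0\notin\Sigma(g^*)$. A harmonic function is \emph{admissible} if it is the
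sum of such a function and a real harmonic polynomial.
\end{definition}

Sums and differences of admissible functions are admissible.

\medskip
{\bf Example 2:} Every function \eqref{eq:poles} is admissible. Indeed, the
Kelvin transform of $|x-a|^{2-n}$ is
$(1-2a\cdot y+(a\cdot a)(y\cdot y))^{-\kappa}$. All its branches are
holomorphic at $y=0$, and so are their derivatives with respect to $a$.

\medskip
{\bf Example 3:} A real rational function that is harmonic outside a ball is
admissible. It has polynomial growth there, so it equals $h+g$, where $h$ is a
harmonic polynomial and $g$ is rational and tends to zero. The only possible
branches of $g^*$ are $\pm g^*$, and these are regular at the origin.

\medskip
The last two examples show that some condition at infinity is needed, and that
it is not enough to impose it on one sheet.

\medskip
{\bf Example 4:} For the cylinder $x_1^2+\dots+x_4^2=R^2$ in $\RR^5$, the
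function $u$ is $5/4$ times the second function in \eqref{eq:models}, taken in
four variables. It is rational, and it is singular along the whole axis.

\medskip
{\bf Example 5} (compare \cite{Karp}): Consider the spheroid
$x_1^2/a+r^2/c=1$ in $\RR^4$, where $r^2=x_2^2+x_3^2+x_4^2$ and $a\ne c$.
By the classical formula for the potential of an ellipsoid, $u$ is a constant
multiple of
$$
 \int_0^{\lambda(x)}\left(\frac{x_1^2}{a+t}+\frac{r^2}{c+t}-1\right)
 \frac{dt}{(a+t)^{1/2}(c+t)^{3/2}},
$$
where $\lambda(x)$ is the largest zero of the integrand. The substitution
$T^2=(a+t)/(c+t)$ turns the integrand into a combination of $T^{-2}$, $1$ and
$T^2$. Hence $u$ is algebraic. Outside the spheroid, this branch of $u$ is a
quadratic polynomial plus a function that tends to zero.

\section{Rigidity of spheres and hyperplanes}\label{sec:main}

\begin{thm}\label{thm:main}
Let $n\ge3$. If the Schwarz potential of $\Gamma\subset\RR^n$ is admissible,
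then $\Gamma$ is contained in a sphere or a hyperplane. This holds in
particular if the Schwarz potential has the form \eqref{eq:poles}, or if it is
rational and its real singularities form a bounded set.
\end{thm}

We first fix some notation. Write $w=h+g$ as in the definition, and put
$$
 u=q-g,\qquad q=\tfrac12\,x\cdot x-h .
$$
Let $h_j$ be the homogeneous part of $h$ of degree $j$, and let $M=\deg h$,
with $M=0$ if $h=0$. Let $q_{\rm top}$ be the leading homogeneous part of $q$.
If $M\ge3$, then $q_{\rm top}=-h_M$. Otherwise $q_{\rm top}$ is a quadratic
form with Laplacian $n$.

The algebraic function $u$ is not identically zero and vanishes on $\Gamma$.
So the constant term of its minimal equation is a nonzero polynomial that
vanishes on $\Gamma$. As $\Gamma$ is connected and analytic, its Zariski closure
$V\subset\CC^n$ is an irreducible hypersurface. It is invariant under
conjugation, so $V=\{\psi=0\}$ with $\psi$ real and irreducible. Let $\psi_d$ be
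the leading homogeneous part of $\psi$, and let $Z=\{\psi_d=0\}$.

The normals of $\Gamma$ are real, hence not null. Therefore $V$ is not the null
cone and, by Lemma~\ref{lem:char}, it is not contained in $\Sigma(u)$. Let
$V^\circ$ be the set of smooth points of $V$ that lie neither in $\Sigma(u)$ nor
on the null cone. It is a connected complex manifold, and it meets $\Gamma$. The
identities
\begin{equation}\label{eq:onV}
 u=0,\qquad \nabla u=0
\end{equation}
persist when $u$ is continued from $\Gamma$ along any path in $V^\circ$.

By an \emph{end} we mean a holomorphic map $x(t)$ from a punctured disk
$0<|t|<\varepsilon$ to $V^\circ$ that has a pole at $t=0$. Its
\emph{direction} is its leading Laurent coefficient $\xi\in Z$, taken up to a
scalar factor. Every nonzero $\xi\in Z$ is the direction of an end, because
$V^\circ$ is Zariski open and dense in the projective closure of $V$. Limits
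along an end are taken as $t\downarrow0$, for a continuous choice of branch of
$u$ that satisfies \eqref{eq:onV}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The proof rests on two claims about ends.

\medskip
\noindent{\bf Claim 1:} Suppose that $x/(x\cdot x)\to0$ along an end, as happens
when its direction $\xi$ is not null. Then $\nabla q\to0$ along the end, and
consequently $\nabla q_{\rm top}(\xi)=0$.

\medskip
\noindent{\bf Claim 2:} For almost every null direction $\xi$ the following is
true. If there is an end with direction $\xi$, then $M\le1$, and $q$ is bounded
along every such end.

\medskip
Let us deduce the theorem from the claims, which are proved afterwards.

Let $\phi$ be the product of the distinct irreducible factors of $\psi_d$ over
$\CC$, omitting $x\cdot x$. Since $\psi_d$ is real, we may take $\phi$ real.
Suppose that $\phi$ is not constant. By Claim~1 and continuity,
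$\nabla q_{\rm top}=0$ on $\{\phi=0\}$. By Euler's identity $q_{\rm top}$
vanishes there too, so $q_{\rm top}=\phi^2\chi$ with a real polynomial
$\chi\ne0$.

We now use the argument of Brelot and Choquet. If $M\ge3$, then $q_{\rm top}$ is
harmonic, so it is orthogonal on the unit sphere to all polynomials of lower
degree. This gives
$$
 0=\int_{|x|=1}q_{\rm top}\,\chi=\int_{|x|=1}\phi^2\chi^2,
$$
which is impossible. We have shown that
\begin{equation}\label{eq:dich}
 \text{either $\phi$ is constant, or $\phi$ is linear and }
 q_{\rm top}=c\,\phi^2,\ c\ne0 .
\end{equation}

There are two cases.

(i) Suppose that $x\cdot x$ divides $\psi_d$. Claim~2 gives $M\le1$, so
$q_{\rm top}=\frac12x\cdot x$. By \eqref{eq:dich}, $Z$ is the null cone. In this
case put $P=q$, which has the form $\frac12|x-a|^2+\text{const}$.

(ii) Suppose that $x\cdot x$ does not divide $\psi_d$. Then $\phi$ is not
constant. By \eqref{eq:dich}, $Z$ is the hyperplane $\{\phi=0\}$, and
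$\nabla q=2c\,\phi\nabla\phi+\text{const}$. Almost no direction in $Z$ is null.
In this case put $P=\phi$.

In both cases the claims show that $P$ is bounded along every end whose
direction lies outside a certain subset of measure zero in $Z$. It remains to
prove that $P$ is constant on $V$.

Fix $x_0\in V^\circ$. Almost every two-dimensional subspace $\Pi\subset\CC^n$ is
transversal to $T_{x_0}V$ and meets $Z$ in finitely many lines, none of them
exceptional. For such a $\Pi$, let $C$ be the irreducible component of the curve
$V\cap(x_0+\Pi)$ that passes through $x_0$. All but finitely many points of $C$
belong to $V^\circ$. So the branches of $C$ at infinity are ends, and their
directions lie in $Z\cap\Pi$. Thus $P$ has no poles on the compact Riemann
surface of $C$, and it is constant on $C$.

It follows that $dP$ vanishes on the line $\Pi\cap T_{x_0}V$. These lines are
dense in $T_{x_0}V$, so $dP=0$ on $T_{x_0}V$. Since $V^\circ$ is connected, $P$
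is constant on $V$. Hence $\Gamma$ lies in a sphere in case (i), and in a
hyperplane in case (ii).
\end{proof}

\begin{proof}[Proof of Claim 1]
Put $y=x/(x\cdot x)$. Along the end, $g=(x\cdot x)^{-\kappa}g^*(y)$ for suitable
branches. All branches of $g^*$ are bounded near $0$, together with their
gradients. Since $y\to0$ and $|x|\to\infty$, we have $|x\cdot x|\to\infty$.
Moreover,
$$
 \nabla(x\cdot x)^{-\kappa}=-2\kappa\,(x\cdot x)^{-\kappa}y,\qquad
 \frac{\p y_i}{\p x_j}=\frac{\delta_{ij}}{x\cdot x}-2y_iy_j .
$$
Therefore $\nabla g\to0$, and $\nabla q\to0$ by \eqref{eq:onV}. If
$\nabla q_{\rm top}(\xi)$ were nonzero, $\nabla q$ would be unbounded, because
$\deg q\ge2$.
\end{proof}

\begin{proof}[Proof of Claim 2]
We bring the null directions at infinity to a finite place by a conformal change
of variables. We then describe the singularities of $g$ there, and compare the
leading terms in \eqref{eq:onV}.

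\medskip
{\bf Step 1. A conformal chart.}
Let $z=x_1+ix_2$, $\tilde z=x_1-ix_2$ and $x'=(x_3,\dots,x_n)$, so that
$\Delta=4\p_z\p_{\tilde z}+\Delta'$. Following the classical transformation of
Bateman \cite{Bateman}, put
$$
 \sigma=\frac1z,\qquad \eta=\frac{x\cdot x}{z},\qquad s=\frac{x'}{z},\qquad
 g=\sigma^\kappa G(\sigma,\eta,s).
$$
Then
\begin{equation}\label{eq:chain}
 \p_z=-\sigma^2\p_\sigma-(s\cdot s)\p_\eta-\sigma\,s\cdot\nabla_s,\qquad
 \p_{\tilde z}=\p_\eta,\qquad
 \nabla'=\sigma\nabla_s+2s\,\p_\eta .
\end{equation}
A direct computation gives
$\Delta g=\sigma^{\kappa+2}(\Delta_sG-4G_{\sigma\eta})$. So $G$ is an algebraic
solution of
\begin{equation}\label{eq:G}
 \Delta_sG-4G_{\sigma\eta}=0 .
\end{equation}
In the coordinates $(z,\tilde z,x')$ we have $x=X/\sigma$, where
$X=(1,\ \sigma\eta-s\cdot s,\ s)$. Hence
\begin{equation}\label{eq:qG}
 q=\frac{\eta}{2\sigma}-\sum_{j\le M}\sigma^{-j}h_j(X),\qquad
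 G=\eta^{-\kappa}g^*(X/\eta).
\end{equation}

Almost every null direction has the form $\xi=(1,-s_0\cdot s_0,s_0)$. After
discarding a set of measure zero we may assume that
\begin{equation}\label{eq:generic}
 \nabla q_{\rm top}(\xi)\ne0,\qquad\text{and}\qquad
 h_M(\xi)\ne0\ \text{ if }M\ge2 .
\end{equation}
Indeed, $h_M$ does not vanish identically on the null cone. If $M\ge3$, the
first condition follows from the second by Euler's identity. If $M\le2$, then
$\nabla q_{\rm top}$ is a nonzero linear map, and the null cone spans $\CC^n$.

Along an end with direction $\xi$ we have $\sigma\to0$ and $s\to s_0$, while
$\eta$ has a finite or infinite limit $\eta_0$. If $\eta_0=\infty$, then
$x/(x\cdot x)\to0$, and Claim~1 contradicts \eqref{eq:generic}. So $\eta_0$ is
finite.

If $G$ and its first derivatives were bounded along the end, then
\eqref{eq:chain} would give $\nabla q=\nabla g=O(\sigma^\kappa)$. This again
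contradicts \eqref{eq:generic}. Therefore
\begin{equation}\label{eq:unb}
 |G|+|\nabla G|\ \text{ is unbounded along the end.}
\end{equation}
In particular, $(0,\eta_0,s_0)\in\Sigma(G)$.

\medskip
{\bf Step 2. The singularities of $G$ near $\sigma=0$.}
Since $0\notin\Sigma(g^*)$, the second formula in \eqref{eq:qG} shows that
$\Sigma(G)$ meets every line $\{\sigma=0,\ s=\text{const}\}$ in a finite set.
Let $D(\sigma,\eta,s)$ be a square-free polynomial defining $\Sigma(G)$. Write
its discriminant with respect to $\eta$ as $\sigma^l\delta(\sigma,s)$, with
$\delta(0,\cdot)\not\equiv0$. For almost every $s_0$ we have
$\delta(0,s_0)\ne0$, and over a neighborhood of $s_0$ the set
$\Sigma(G)\cap\{\sigma=0\}$ is a disjoint union of holomorphic graphs.

Let $\eta=p_0(s)$ be the graph through $(\eta_0,s_0)$. For small $\sigma\ne0$
and $s$ near $s_0$, the roots of $D$ near $\eta_0$ are simple. So they are given
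by convergent series
$$
 \eta=p(\sigma,s)=p_0(s)+\sum_{j\ge1}p_j(s)\,\sigma^{j/N}.
$$
By Lemma~\ref{lem:char}, applied to \eqref{eq:G}, each of these series satisfies
\begin{equation}\label{eq:eik}
 4p_\sigma+\nabla_sp\cdot\nabla_sp=0 .
\end{equation}
Compare the coefficients of $\sigma^{j/N-1}$ in \eqref{eq:eik}. By induction on
$j$, every $p_j$ is determined by $p_0$, and $p_j=0$ unless $N$ divides $j$.
Thus near $(0,\eta_0,s_0)$ the set $\Sigma(G)$ is a \emph{single} holomorphic
graph $\eta=p(\sigma,s)$.

Take $\sigma$, $s$ and $k=\eta-p(\sigma,s)$ as coordinates, and expand the
branch of $G$ as in \eqref{eq:Puiseux}. By \eqref{eq:unb}, the least nonzero
exponent $\gamma$ that occurs satisfies $\gamma<1$. Hence
\begin{equation}\label{eq:exp}
 G=b_0(\sigma,s)+k^\gamma B,\qquad \gamma<1,\quad\gamma\ne0 .
\end{equation}
Here $b_0$ is holomorphic, $B$ is holomorphic in $\sigma$, $s$ and a root of
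$k$, and $b=B|_{k=0}\not\equiv0$. The exponent $\gamma-1$ does not occur in $G$.
So the coefficient of $k^{\gamma-1}$ in \eqref{eq:G} gives the transport
equation
$$
 4b_\sigma+2\nabla_sp\cdot\nabla_sb+b\,\Delta_sp=0 .
$$
If $b$ vanished identically on $\sigma=0$, this equation would force all its
$\sigma$-derivatives to vanish there. Hence $b(0,\cdot)\not\equiv0$.

We discard those $s_0$ for which $b(0,s_0)=0$. We also discard the zeros of
$$
 e(s)=\tfrac12p_0(s)-h_1(1,-s\cdot s,s),
$$
unless $e\equiv0$. Only countably many coordinate neighborhoods are needed, and
$G$ has finitely many branches in each. So the set of all discarded directions
has measure zero, and it does not depend on the end.

\medskip
{\bf Step 3. The leading terms.}
By \eqref{eq:qG} and \eqref{eq:exp},
$$
 u=\frac{k}{2\sigma}+A-\sigma^\kappa k^\gamma B,\qquad
 A=\frac{p}{2\sigma}-\sum_{j\le M}\sigma^{-j}h_j(X)-\sigma^\kappa b_0 .
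$$
Along the end $k\to0$. Also $k\ne0$ there, because the end avoids $\Sigma(u)$.
Put
$$
 \rho=\frac{k}{2\sigma},\qquad \beta=-b(0,s_0)\,\sigma^\kappa k^\gamma .
$$
We use three consequences of \eqref{eq:onV}, with derivatives taken in the
coordinates $(\sigma,k,s)$:
\begin{equation}\label{eq:three}
 u=0,\qquad k\,\p_ku=0,\qquad \sigma\,\p_\sigma u=0 .
\end{equation}

Suppose first that $M\ge2$, or that $M\le1$ and $e(s_0)\ne0$. Let
$m=\max(M,1)$. Then $\sigma^mA$ is holomorphic in $(\sigma^{1/2},k,s)$. Its value
$A_0$ at the limit point is $-h_M(\xi)$ or $e(s_0)$, respectively, so
$A_0\ne0$. Put $\alpha=A_0\sigma^{-m}$ and $\Lambda=|\rho|+|\alpha|+|\beta|$.
The equations \eqref{eq:three} become
\begin{equation}\label{eq:system}
 \rho+\alpha+\beta=o(\Lambda),\qquad
 \rho+\gamma\beta=o(\Lambda),\qquad
 -\rho-m\alpha+\kappa\beta=o(\Lambda).
\end{equation}
The first two give $\rho=-\gamma\beta+o(\Lambda)$ and
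$\alpha=(\gamma-1)\beta+o(\Lambda)$. The third then gives
$$
 \bigl(\gamma+m(1-\gamma)+\kappa\bigr)\beta=o(\Lambda).
$$
Since $m\ge1$ and $\gamma<1$, the coefficient on the left is at least
$1+\kappa$. So $\beta$, $\rho$ and $\alpha$ are all $o(\Lambda)$, which is
absurd.

Therefore $M\le1$ and $e\equiv0$. Now $\frac12p-h_1(X)$ vanishes identically on
$\sigma=0$, so $A$ itself is holomorphic in $(\sigma^{1/2},k,s)$. The first two
equations in \eqref{eq:three} give
$$
 \rho+\beta+o(\beta)=O(1),\qquad \rho+\gamma\beta+o(\beta)=O(1).
$$
Since $\gamma\ne1$, it follows that $\beta$ is bounded. Finally, $u=0$ gives
$q=g=\sigma^\kappa b_0-\beta+o(\beta)$, so $q$ is bounded along the end.
\end{proof}

\section{Quadrature domains and Newtonian potentials}\label{sec:QD}

Let $\mathcal R$ be the real vector space spanned by the functions
\eqref{eq:poles} and by the rational harmonic functions with a bounded set of
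real singularities. All its elements are admissible. By Lemma~\ref{lem:char},
the polar hypersurface of a rational harmonic function contains no real
hypersurface. So each element of $\mathcal R$ is real-analytic and semialgebraic
outside a closed semialgebraic set of dimension at most $n-2$. Removing such a
set does not disconnect a domain.

For a bounded open set $\Omega$, let
$$
 U(x)=c_n\int_\Omega|x-y|^{2-n}\,dy,
$$
where $c_n$ is chosen so that $\Delta U=-n$ in $\Omega$. The next theorem needs
no smoothness of the boundary and no connectedness.

\begin{thm}\label{thm:body}
Let $\Omega\subset\RR^n$ be a nonempty bounded open set, equal to the interior
of its closure. Suppose that there are $w_e,w_i\in\mathcal R$ such that $U=w_e$
outside $\overline\Omega$ and $U=w_i-\frac12|x|^2$ in $\Omega$. Then $\Omega$ is
a ball.
\end{thm}

\begin{proof}
Let $E$ be the union of the real singular sets of $w_e$ and $w_i$, and put
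$u=\frac12|x|^2-(w_i-w_e)$. We have $U\in C^1(\RR^n)$, and every point of
$\p\Omega$ can be approached both from $\Omega$ and from outside
$\overline\Omega$. Hence $\p\Omega\setminus E$ is contained in the semialgebraic
set
$$
 T=\{x\in\RR^n\setminus E:\ u=0,\ \nabla u=0\}.
$$
This set has no interior points, because $\Delta u=n$. Since $\p\Omega$
disconnects $\RR^n$, the dimension of $T$ is exactly $n-1$. So $T$ contains a
connected nonsingular analytic hypersurface, whose Schwarz potential is
$w_i-w_e$.

By Theorem~\ref{thm:main}, this hypersurface lies in a sphere or hyperplane $H$.
By uniqueness in \eqref{eq:u} and analytic continuation, $u$ is the
corresponding function \eqref{eq:models}, up to a rigid motion. Therefore
$T\subset H$ and $\p\Omega\subset H\cup E$. Each side of $H$ remains connected
after $E$ is removed, so it then lies either in $\Omega$ or outside
$\overline\Omega$. As $\Omega$ is bounded, nonempty and equal to the interior of
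its closure, $H$ is a sphere and $\Omega$ is its interior.
\end{proof}

Suppose that integration of harmonic functions over $\Omega$ is given by a
distribution supported at finitely many points of $\Omega$, that is, $\Omega$ is
a quadrature domain. Applying this to the kernel $|x-y|^{2-n}$ shows that $U$
has the form \eqref{eq:poles} outside $\overline\Omega$. So for sets $\Omega$ as
in Theorem~\ref{thm:body} we obtain the following.

\medskip
\noindent (i) A quadrature domain whose interior potential is a polynomial is a
ball. The same is true if the interior potential is a polynomial plus finitely
many multipoles.

\smallskip
\noindent (ii) A body whose potential is a polynomial inside and a rational
function outside is a ball. In this case $n$ is even.

\section{Concluding remarks}

{\bf 1.} Example 2 remains valid for complex centers $a$. The real singular set
of $((x-a)\cdot(x-a))^{-\kappa}$ is then a sphere of codimension two. So
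Theorem~\ref{thm:main} also excludes Schwarz potentials built from finitely many
ring singularities of this kind.

\medskip
{\bf 2.} We have not classified the rational Schwarz potentials whose real
singular set is unbounded. As in Example 4, cylinders over spheres in $\RR^{2j}$,
$j\ge2$, have such potentials. We do not know whether there are others.

\medskip
{\bf 3.} Our proof uses the algebraicity of $V$ throughout, and it says nothing
about essential singularities. In particular, it does not decide whether a
hypersurface must be flat if its Schwarz potential is harmonic in all of
$\RR^n$, with no assumption on growth.

\end{document}
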